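\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{mainthm}{Theorem}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\fdp}{F\textrm{-depth}}
\newcommand{\gfdp}{\textrm{g}F\textrm{-depth}}

\title{A short proof of the nilpotent analog of Huneke's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the lower bound of Costantini, Maddox, and Miller for the generalized $F$-depth of an associated graded ring. The argument uses only the \v{C}ech complex and long exact sequences, and it shows that the base ring can be omitted from the bound. In particular, for an ideal of positive height in any local ring of prime characteristic, weak $F$-nilpotence passes from the Rees algebra to the associated graded ring.
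\end{abstract}

\maketitle

\section{Introduction}

This note concerns singularities in prime characteristic that are Cohen-Macaulay up to Frobenius. A local or graded ring $(R,\fm)$ is {\it weakly $F$-nilpotent} when every element of $H^j_\fm(R)$ with $j<\dim(R)$ is killed by an iterate of Frobenius. To measure this condition and its variants, Costantini, Maddox, and Miller \cite{CMM} attach to an ideal $J\subset R$ the invariant
\[
\gfdp_J(R)=\inf\{j\in\NN \mid \text{there is no } N\in\NN \text{ for which } J^NH^j_\fm(R)\text{ is nilpotent}\}.
\]
For $J=R$ this is the $F$-depth of \cite{Lyu06}, and for $J=\fm$ it is the generalized $F$-depth of \cite{MM24}. See \cite{MM26} for a survey.

Let $I$ be an ideal of positive grade in a local ring $S$, with Rees algebra $\cR$ and associated graded ring $\cG$. Huneke \cite[Prop.~1.1]{Hun82} proved that $\cG$ is Cohen-Macaulay whenever $S$ and $\cR$ are. The main theorem of \cite{CMM}, Theorem~4.2 there, is the following nilpotent analog: for a homogeneous ideal $J\subset\cR$ with degree zero part $J_0$,
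\begin{equation}\label{eq:CMM}
\gfdp_{J\cG}(\cG)\ge\min\{\gfdp_{J_0}(S),\ \gfdp_J(\cR)-1\}.
\end{equation}
We give a direct proof of a stronger statement, in which $S$ does not appear in the bound.

\begin{mainthm}[{\rm see Theorem~\ref{thm:main} and Corollary~\ref{cor:huneke}}]
Let $I$ be a proper ideal in a Noetherian local ring $S$ of prime characteristic, and put $\cR=S[It]$ and $\cG=\cR/I\cR$. Every homogeneous ideal $J\subset\cR$ satisfies
\[
\gfdp_{J\cG}(\cG)\ge\gfdp_J(\cR)-1.
\]
Consequently \eqref{eq:CMM} holds. Moreover, when $I$ has positive height, (generalized) weak $F$-nilpotence of $\cR$ alone implies that of $\cG$.
\end{mainthm}

The only earlier proof of \eqref{eq:CMM} that we know of is the original one. It establishes a graded, Frobenius-compatible Nagel-Schenzel isomorphism, and uses it with filter regular sequences to compare the cohomology of $I\cR$ and $\cR_+$. It then applies a depth lemma, proved using finiteness of Hartshorne-Speiser-Lyubeznik numbers, to the quotients $S$ and $\cG$ of $\cR$; see \cite[Thm.~2.16, Lem.~4.1, Thm.~3.6]{CMM}. Our proof consists of a degree count and one diagram chase. For $q=p^e$, the $q$-th power map sends $I\cR$ into $I^q\cR$, and multiplication by $t^q$ embeds $I^q\cR$ in $\cR$. The cokernel lives in degrees $0,\dots,q-1$, so it has no effect on local cohomology in degrees that are nonzero multiples of $q$. This handles the cohomology of $I\cR$ in every degree except $-1$, and one application of Frobenius moves a class out of that degree.

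Several ingredients have earlier sources. The use of the shift $I\cR\simeq\cR_+(1)$ goes back to \cite{Hun82}. Comparing Frobenius actions through $(ta)^q=t^qa^q$ is the idea behind \cite[Lem.~4.1]{CMM}. Letting Frobenius land in a module that depends on $q$ is in the spirit of the relative Frobenius action of Polstra-Quy \cite{PQ19}. The special role of degree $-1$ is familiar from Trung-Ikeda \cite{TI89}, who showed that the lower local cohomology of $\cG$ is concentrated in that degree when $\cR$ is Cohen-Macaulay.

Section~2 fixes definitions and records the facts about the \v{C}ech complex that we need. Section~3 contains the proof, followed by two examples.

\section{Preliminaries}

Rings are commutative and Noetherian of prime characteristic $p$, and $q=p^e$ with $e\ge0$. In this section $R$ is an $\NN$-graded ring such that $[R]_0$ is local, $R_+$ is the ideal generated by the elements of positive degree, and $\fm$ is the homogeneous maximal ideal. Local rings are included, with the trivial grading.

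\subsection{Frobenius on graded local cohomology}

We compute $H^j_\fm(M)$ from the \v{C}ech complex on a finite set of homogeneous generators of $\fm$. Its terms are direct sums of localizations $M_f$ with $f$ homogeneous.

An additive map $\phi\colon M\to M'$ is \textbf{$q$-linear} if $\phi(rm)=r^q\phi(m)$ for $r\in R$ and $m\in M$. Such a map acts on \v{C}ech complexes by $m/f^k\mapsto\phi(m)/f^{kq}$. It therefore induces $q$-linear maps on local cohomology, again written $\phi$, compatibly with composition.

In particular, for a homogeneous ideal $L\subset R$, the $p$-th power map $F$ acts on the local cohomology of $L$, $R$, and $R/L$. It multiplies degrees by $p$ and commutes with all maps in the long exact sequence of $0\to L\to R\to R/L\to0$. The module $H^j_\fm(R/L)$ and its action are the same whether computed over $R$ or over $R/L$, because the \v{C}ech complexes agree.

We will use the following standard observation about degrees.

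\begin{lemma}\label{lem:degrees}
Let $M$ be a graded $R$-module killed by a power of $R_+$. If $[M]_n=0$, then $[H^j_\fm(M)]_n=0$ for all $j$.
\end{lemma}

\begin{proof}
If $\deg f>0$ then $M_f=0$, and if $\deg f=0$ then $[M_f]_n=([M]_n)_f=0$. So the \v{C}ech complex of $M$ is zero in degree $n$.
\end{proof}

\subsection{Nilpotence}

Let $H$ be one of the local cohomology modules above, with its action $F$.

\begin{defn}
An element $\xi\in H$ is \textbf{nilpotent} if $F^e(\xi)=0$ for some $e$. A submodule of $H$ is \textbf{nilpotent} if all of its elements are.
\end{defn}

The nilpotent elements form a submodule $0^F_H$, and $\xi$ is nilpotent as soon as some $F^e(\xi)$ is. For any ideal $K\subset R$, we have $F(KH)\subset KH$ by $p$-linearity. The invariant $\gfdp_J(R)\in\NN\cup\{\infty\}$ is defined as in the introduction, and we write $\fdp(R)$ when $J=R$. By convention, $\infty-1=\infty$.

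\begin{defn}\label{defn:gwfn}
The ring $R$ is \textbf{generalized weakly $F$-nilpotent with respect to $J$} if $\gfdp_J(R)\ge\dim(R)$. For $J=R$ we say \textbf{weakly $F$-nilpotent}, and for $J=\fm$ we say \textbf{generalized weakly $F$-nilpotent}.
\end{defn}

\begin{rmk}
As $H=H^j_\fm(R)$ is artinian, the case $J=\fm$ says that $H/0^F_H$ has finite length for $j<\dim(R)$. Definition~\ref{defn:gwfn} is the condition in \cite[Lem.~3.5(d)]{CMM}. It is written as an equality in \cite[Def.~3.4]{CMM}, but the inequality is needed to allow ideals such as $J=0$, for which the invariant is infinite. For $J=R$ or $J=\fm$ and $\dim(R)>0$ the two forms agree, since the invariant is then at most $\dim(R)$ by \cite[Lem.~4.2]{Lyu06} and \cite[Lem.~3.4(c)]{MM24}.
\end{rmk}

\section{Generalized F-depth of associated graded rings}

Let $(S,\fn)$ be a local ring and $I$ a proper ideal. Write $\cR=\bigoplus_{n\ge0}I^nt^n\subset S[t]$, $\fm=\fn+\cR_+$, and $\cG=\cR/I\cR$. We first transfer nilpotence from $\cR$ to its ideal $I\cR$.

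\begin{lemma}\label{lem:key}
Let $K\subset\cR$ be a homogeneous ideal. If $KH^j_\fm(\cR)$ is nilpotent, then so is $KH^j_\fm(I\cR)$.
\end{lemma}

\begin{proof}
It suffices to show that each homogeneous $\xi\in KH^j_\fm(I\cR)$ is nilpotent. After replacing $\xi$ by $F(\xi)$, we may assume that its degree $n$ is divisible by $p$, so that $n\ne-1$. Multiplication by $t$ is an $\cR$-linear map $I\cR\to\cR$, so the image $t\xi$ of $\xi$ lies in $KH^j_\fm(\cR)$. Choose $q=p^e$ with $F^e(t\xi)=0$.

Define $\phi\colon I\cR\to I^q\cR$ by $\phi(a)=a^q$. Since $(ta)^q=t^qa^q$ and $t^qI^q\cR=\bigoplus_{i\ge q}I^it^i=\cR_{\ge q}$, the following diagram commutes and its bottom row is exact.
\begin{center}
\begin{tikzcd}
 & I\cR \arrow{r}{\cdot t}\arrow{d}[swap]{\phi} & \cR\arrow{d}{F^e} & & \\
0\arrow{r} & I^q\cR\arrow{r}{\cdot t^q} & \cR\arrow{r} & \cR/\cR_{\ge q}\arrow{r} & 0
\end{tikzcd}
\end{center}
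Thus $\phi(\xi)$, which has degree $nq$, is killed by the second map in the exact sequence
\[
\bigl[H^{j-1}_\fm(\cR/\cR_{\ge q})\bigr]_{(n+1)q}\longrightarrow
\bigl[H^j_\fm(I^q\cR)\bigr]_{nq}\xrightarrow{\ \cdot t^q\ }
\bigl[H^j_\fm(\cR)\bigr]_{(n+1)q}.
\]
The module $\cR/\cR_{\ge q}$ lives in degrees $0,\dots,q-1$, and $(n+1)q$ is not among these because $n\ne-1$. By Lemma~\ref{lem:degrees} the left-hand term vanishes, so $\phi(\xi)=0$. Finally, $F^e$ on $I\cR$ is $\phi$ followed by the inclusion $I^q\cR\subset I\cR$. Hence $F^e(\xi)=0$.
\end{proof}

The main theorem now follows from one long exact sequence.

\begin{thm}\label{thm:main}
For every homogeneous ideal $J\subset\cR$,
\[
\gfdp_{J\cG}(\cG)\ge\gfdp_J(\cR)-1.
\]
In particular, \eqref{eq:CMM} holds.
\end{thm}

\begin{proof}
Let $0\le j<\gfdp_J(\cR)-1$, and choose a power $K=J^N$ such that $KH^j_\fm(\cR)$ and $KH^{j+1}_\fm(\cR)$ are both nilpotent. The maps in the exact sequence
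\[
H^j_\fm(\cR)\xrightarrow{\ \pi\ }H^j_\fm(\cG)\xrightarrow{\ \delta\ }H^{j+1}_\fm(I\cR)
\]
are $\cR$-linear and commute with $F$. Take $x,y\in K$ and $\eta\in H^j_\fm(\cG)$. By Lemma~\ref{lem:key}, $\delta(x\eta)=x\delta(\eta)$ is nilpotent, so $F^e(x\eta)=\pi(\zeta)$ for some $e$ and some $\zeta\in H^j_\fm(\cR)$. Then $F^e(yx\eta)=\pi(y^{p^e}\zeta)$ is nilpotent, because $y^{p^e}\zeta\in KH^j_\fm(\cR)$. Hence $yx\eta$ is nilpotent. Such elements generate $J^{2N}H^j_\fm(\cG)$, which is therefore nilpotent.
\end{proof}

\begin{cor}\label{cor:huneke}
Suppose $I$ has positive height, as it does if it has positive grade. If $\cR$ is generalized weakly $F$-nilpotent with respect to a homogeneous ideal $J$, then $\cG$ is so with respect to $J\cG$. In particular, if $\cR$ is (generalized) weakly $F$-nilpotent, then so is $\cG$.
\end{cor}

\begin{proof}
Here $\dim(\cR)=\dim(S)+1$ and $\dim(\cG)=\dim(S)$; see \cite[Sec.~5.1]{HS06}. So the first claim follows from Theorem~\ref{thm:main}. For the second, take $J=\cR$ or $J=\fm$.
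\end{proof}

\subsection{Examples}

The first example shows that Theorem~\ref{thm:main} is sharp and strictly improves \eqref{eq:CMM}. It is one of the Cohen-Macaulay Rees algebras over Buchsbaum rings studied by Goto-Shimoda \cite{GS80}, and we verify it directly.

\begin{example}\label{xmp:planes}
Let $k$ be a field of characteristic $p$, let $A=k[[x,y]]$ and $\fa=(x,y)$, and put
\[
S=\{(f,g)\in A\times A\mid f-g\in\fa\},
\]
with $A$ embedded diagonally. The sequence $0\to S\to A\times A\to k\to0$ shows that $H^0_\fn(S)=0$ and that $H^1_\fn(S)\simeq k$ with its usual Frobenius. So $\dim(S)=2$ and $\fdp(S)=1$.

Take $I=\fa S$. Since $S=A\oplus(0\times\fa)$ as an $A$-module, $I^n$ consists of the pairs $(f,g)\in\fa^n\times\fa^n$ with $f-g\in\fa^{n+1}$. Writing $B=A[\fa t]\simeq A[U,V]/(xV-yU)$, we obtain an exact sequence of finite graded $B$-modules
\[
0\longrightarrow\cR\longrightarrow B\times B\longrightarrow k[U,V]\longrightarrow0.
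\]
The last two modules have depths $3$ and $2$, so $\cR$ is Cohen-Macaulay of dimension $3$. Theorem~\ref{thm:main} gives $\fdp(\cG)\ge2=\dim(\cG)$, whereas \eqref{eq:CMM} gives only $\fdp(\cG)\ge1$.
\end{example}

The second example explains why Lemma~\ref{lem:key} is stated in one direction only.

\begin{example}
Keep $S$ as in Example~\ref{xmp:planes} and take $I=xS$. Then $\cR=S[T]$ is a polynomial ring in $T=xt$, so $H^j_\fm(\cR)=\bigoplus_{n<0}H^{j-1}_\fn(S)T^n$. This is zero for $j<2$ and is $T^{-1}k[T^{-1}]$ for $j=2$. If we identify the principal ideals $I\cR=x\cR$ and $\cR_+=T\cR$ with $\cR$, their Frobenius actions become $x^{p-1}F$ and $T^{p-1}F$. On $H^2_\fm(\cR)$ the first is zero, while the second fixes $T^{-1}$. Thus $H^2_\fm(I\cR)$ is nilpotent, although $H^2_\fm(\cR)$ and $H^2_\fm(\cR_+)$ are not.

In particular, the equality $\gfdp_J(I\cR)=\gfdp_J(\cR_+)$ stated in \cite[Lem.~4.1]{CMM} can fail. Only the inequality $\ge$ is needed there to deduce \eqref{eq:CMM}. That inequality follows from the proof of Lemma~\ref{lem:key}, because multiplication by $t$ factors through $\cR_+$.
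\end{example}

\end{document}
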